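\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sch}{\mathcal S}
\newcommand{\CZ}{\mathrm{CZ}}
\DeclareMathOperator{\tr}{tr}

\title{Matrix weights and extrapolation to UMD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, Secondary 42B35, 46B09, 46L52}
\keywords{Matrix weights, extrapolation, Hilbert transform, UMD spaces,
property $(\alpha)$, Schatten classes}

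\begin{document}
\begin{abstract}
We extend Rubio de Francia's vector-valued extrapolation theorem from Banach
function spaces to all UMD spaces, with matrix weights in place of scalar
weights. The weights can be chosen to serve all Calder\'on--Zygmund operators
at once if and only if the space has Pisier's property $(\alpha)$. For the
Schatten classes $\Sch^p$, $p\ne2$, no condition of Muckenhoupt type gives both
a dimension-free bound for the Hilbert transform and dimension-free
extrapolation from $L^2$. The optimal loss for $N\times N$ matrices is
$N^{|1/2-1/p|}$.
\end{abstract}
\maketitle

\section{Introduction}

The usefulness of the Muckenhoupt class $A_2$ rests on two facts. The class is
small enough that the Hilbert transform $H$, and every other
Calder\'on--Zygmund operator, is bounded on $L^2(w)$ for each of its members
\cite{HMW,CF}. It is also large enough that an inequality valid for all its
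members extrapolates to $L^p$ for $1<p<\infty$ \cite{RdF84}. Rubio de Francia
\cite{RdF86} showed that one can even extrapolate to the Bochner space
$L^p(X)$ when $X$ is a Banach function space with the UMD property; see
Kalton, Lorist, and Weis \cite{KLW} for an improved form of this theorem. The
argument attaches a scalar weight to each point of the measure space
underlying $X$. It is therefore unavailable for UMD spaces without a lattice
structure, such as the Schatten classes $\Sch^p$.

Matrix weights are the natural substitute. A matrix weight of size $d$ is a
locally integrable function $W\colon\R\to\C^{d\times d}$ with positive
definite values, and
\[
\|f\|_{L^2(W)}^2=\int_\R|W(x)^{1/2}f(x)|^2\,dx.
\]
For each fixed $d$, both facts above have been established. The boundedness of
$H$ was characterized by Treil and Volberg \cite{TV} for $p=2$, and by Nazarov
and Treil \cite{NT} and Volberg \cite{V} for all $p$. The upper bound
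$[W]_{A_p}^{1+1/[p(p-1)]}$ of \cite{NPTV,CIM} was shown to be sharp by
Domelevo, Petermichl, Treil, and Volberg \cite{DPTV} for $p=2$, and by Jiao,
Quan, Wu, and Xie \cite{JQWX} for all $p$. Extrapolation is due to Bownik and
Cruz-Uribe \cite{BCU}; see also Nieraeth \cite{N}.

To reach a space of infinite dimension one needs constants that do not depend
on $d$. Gillespie, Pott, Treil, and Volberg \cite{GPTV} proved that the
condition of Treil and Volberg does not give such a bound for $H$. Hong and Yin
\cite{HY} recently developed a weighted theory for functions with values in
$\Sch^p$, again with constants depending on the dimension. They ask whether
there is a noncommutative theory of weights and extrapolation that is free of
the dimension, possibly based on another generalization of the $A_p$ condition
\cite[Section~6.1]{HY}. We study this question for an arbitrary Banach space.
The answer for the Hilbert transform alone differs from the answer for all
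singular integrals together.

All Banach spaces are complex. Unless another space is specified, an
\emph{operator} is a bounded linear operator on $L^2(\R)$, applied
componentwise to vector-valued functions. Its norm on a weighted space is
computed on the square integrable members of that space, and its norm on
$L^p(X)$ is computed on $(L^2\cap L^p)\otimes X$. Fix $0<\eta\le1$. Let
$\mathcal Z$ be the set of Calder\'on--Zygmund operators of norm at most one on
$L^2(\R)$ whose kernels satisfy $|k(x,y)|\le|x-y|^{-1}$ and
\begin{equation}\label{eq:kernel}
|k(x,y)-k(x',y)|+|k(y,x)-k(y,x')|\le\frac{|x-x'|^\eta}{|x-y|^{1+\eta}}
\end{equation}
for $2|x-x'|\le|x-y|$. Set
\[
[W]_H=\|H\|_{L^2(W)},\qquad [W]_{\CZ}=\sup_{T\in\mathcal Z}\|T\|_{L^2(W)}.
\]
For fixed $d$, each of these quantities is finite exactly when $W\in A_2$. Our
first result is an extrapolation theorem for every UMD space.

\begin{theorem}\label{thm:umd}
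Let $X$ be a UMD space, let $1<p<\infty$, and let $w\in A_p$ be a scalar
weight. There is a constant $K$, depending only on $X$, $p$, and $[w]_{A_p}$,
with the following property. Let $f,g\colon\R\to X$ be strongly measurable,
and suppose that
\begin{equation}\label{eq:hyp}
\|Ag\|_{L^2(W)}\le\|Af\|_{L^2(W)}
\end{equation}
for every $d$, every bounded linear map $A\colon X\to\C^d$, and every matrix
weight $W$ of size $d$ with $[W]_H\le K$. Then
\begin{equation}\label{eq:concl}
\|g\|_{L^p(w;X)}\le16\,\|f\|_{L^p(w;X)}.
\end{equation}
\end{theorem}

We say that a class $\mathcal W$ of matrix weights, of arbitrary sizes,
\emph{extrapolates to $L^p(X)$} if there is a constant $C$ such that
\begin{equation}\label{eq:extrapolates}
\|T\|_{L^p(X)}\le C\sup_{W\in\mathcal W}\|T\|_{L^2(W)}
\qquad\text{for every operator }T.
\end{equation}
Since $T$ commutes with the maps $A$, Theorem~\ref{thm:umd} shows that the
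class $\{[W]_H\le K\}$ extrapolates to $L^p(X)$. The UMD property is necessary
for this, by Bourgain's theorem \cite{B} and the choice $T=H$.

Recall that $X$ has \emph{property $(\alpha)$} \cite{P} if there is a constant
$C$ such that
\begin{equation}\label{eq:alpha}
\E\Bigl\|\sum_{i,j=1}^N\sigma_{ij}\varepsilon_i\varepsilon_j'x_{ij}\Bigr\|^p
\le C^p\,\E\Bigl\|\sum_{i,j=1}^N\varepsilon_i\varepsilon_j'x_{ij}\Bigr\|^p
\end{equation}
for all $N$, all $x_{ij}\in X$, and all signs $\sigma_{ij}$. Here
$\varepsilon_i,\varepsilon_j'$ are independent random signs. The property does
not depend on $p$, and the random signs may be replaced by variables uniformly
distributed on the unit circle \cite{HNVW}. Every UMD lattice has property
$(\alpha)$, whereas $\Sch^p$ fails it for $p\ne2$.

\begin{theorem}\label{thm:cz}
Let $X$ be a Banach space and let $1<p<\infty$. The following are equivalent.
\begin{enumerate}[\rm (i)]
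\item $X$ is a UMD space with property $(\alpha)$.
\item For every $w\in A_p$, the assertion of Theorem~\ref{thm:umd} holds with
$[W]_{\CZ}$ in place of $[W]_H$.
\item For some $K$, the class $\{[W]_{\CZ}\le K\}$ extrapolates to $L^p(X)$.
\end{enumerate}
\end{theorem}

The class in Theorem~\ref{thm:umd} is defined by an operator norm. Our last
result shows that, for the Schatten classes, it cannot be replaced by a class
defined through averages over intervals. To include the spaces of \cite{HY},
we allow a general exponent $1<s<\infty$ and general norms. A \emph{norm
weight} is a family $\rho=(\rho_x)_{x\in\R}$ of norms on some $\C^d$ such that
$x\mapsto\rho_x(v)$ belongs to $L^s_{\mathrm{loc}}$ for every $v$, and
\[
\|f\|_{L^s(\rho)}^s=\int_\R\rho_x(f(x))^s\,dx.
\]
We call $\rho$ a \emph{Schatten weight} if each space $(\C^d,\rho_x)$ is
isometric to a subspace of $\Sch^s$. Examples are the matrix weights,
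$\rho_x(v)=|W(x)^{1/s}v|$, and the weights of \cite{HY},
$\rho_x(v)=\|w(x)^{1/2s}vw(x)^{1/2s}\|_{\Sch^s}$. For $s=2$, Schatten weights
and matrix weights are the same.

A norm weight $\tilde\rho$ is \emph{subordinate} to $\rho$ if for every
interval $J$ there is an interval $I$ such that
\begin{equation}\label{eq:subordinate}
\fint_JF(\tilde\rho_t)\,dt\le10\fint_IF(\rho_x)\,dx
\end{equation}
for every nonnegative Borel function $F$ on the set of norms on $\C^d$. A
\emph{characteristic of Muckenhoupt type} assigns a number
$[\rho]\in[0,\infty]$ to the Schatten weights of all sizes in such a way that
\[
[\tilde\rho]\le\omega([\rho])
\qquad\text{whenever $[\rho]<\infty$ and $\tilde\rho$ is subordinate to $\rho$}.
\]
Here $\omega$ is a finite increasing function that does not depend on the size.
The characteristics of \cite{TV,NT,V,R,HY} are of this type. Indeed, each is a
supremum over intervals of an expression that is monotone and homogeneous in
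the averaging measure. So are their restrictions to weights with values in a
prescribed Borel set of norms, the other weights being given the value
$\infty$. We write $\Sch^p_N$ for the $N\times N$ matrices with the Schatten
norm.

\begin{theorem}\label{thm:muck}
Let $1<p,s<\infty$, and let $[\,\cdot\,]$ be a characteristic of Muckenhoupt
type. Suppose that there is a finite increasing function $\phi$ such that
$\|H\|_{L^s(\rho)}\le\phi([\rho])$ whenever $[\rho]<\infty$.
\begin{enumerate}[\rm (i)]
\item If $s=2$ and the class $\{[\rho]\le Q\}$ extrapolates to $L^p(X)$ for
some $Q<\infty$, then $X$ is a UMD space with property $(\alpha)$.
\item There are a finite increasing function $\Psi$ and operators $U_N$,
$N=2,4,8,\dots$, such that $\|U_N\|_{L^s(\rho)}\le\Psi([\rho])$ for all $N$ and
all $\rho$ with $[\rho]<\infty$, while
\[
\|U_N\|_{L^p(\Sch^p_N)}\ge N^{|1/2-1/p|-|1/2-1/s|}.
\]
\end{enumerate}
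\end{theorem}

Thus a dimension-free bound for $H$ excludes dimension-free extrapolation away
from $p=2$, whichever characteristic of Muckenhoupt type is used. In this sense
the theory sought in \cite{HY} does not exist. When $s$ lies between $2$ and
$p$, the exponent in (ii) is optimal, and it is already attained by scalar
weights (Remark~\ref{rem:sharp}). We do not address the part of the question in
\cite{HY} that concerns the maximal operator. We also leave open whether every
UMD space with property $(\alpha)$ admits a characteristic as in (i).

The weights in Theorems~\ref{thm:umd} and~\ref{thm:cz} come from a separation
argument. The closest earlier result is the representation theorem of Kalton,
Lorist, and Weis \cite{KLW}, and we follow their idea. They represent a
$\gamma$-bounded family of operators on an abstract Hilbert space, and identify
this space with a weighted $L^2$ space when the operators act on a function
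lattice. We use the fact that the Gaussian norm of a family of vector-valued
functions depends only on its pointwise covariance. The separation can then be
carried out among matrix functions, and it produces a matrix weight without any
lattice structure.

For the sufficiency in Theorem~\ref{thm:cz} we use this construction twice. Its
first use reduces a Gaussian estimate for paraproducts in $X$ to a Hilbert
space estimate, where the scalar reverse H\"older inequality is available in
each direction. For the necessity we assemble many multipliers into a single
operator. The connection between property $(\alpha)$ and families of
multipliers is known from the work of Hyt\"onen and Weis \cite{HW}.

For Theorem~\ref{thm:muck} we must pass from the Hilbert transform to
martingale transforms. The opposite passage for operator weights is due to
Petermichl and Pott \cite{PP}. We use Bourgain's symmetry argument \cite{B}
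together with a variant of remodeling \cite{KT,DPTV}. The idea of controlling a
remodeled weight by domination of its distributions, as in
\eqref{eq:subordinate}, is taken from \cite[Section~5]{JQWX}. Our variant uses
reflections, so the change of variables is continuous and no exceptional
intervals occur.

Section~\ref{sec:weight} constructs the weight and proves
Theorem~\ref{thm:umd}. Section~\ref{sec:cz} treats Calder\'on--Zygmund
operators and proves Theorem~\ref{thm:cz}. Section~\ref{sec:folding} contains
the remodeling and the proof of Theorem~\ref{thm:muck}.

\section{Construction of the matrix weight}\label{sec:weight}

Let $\gamma_1,\gamma_2,\dots$ be independent standard complex Gaussian
variables on a probability space $\Omega$. A family $\mathcal T$ of bounded
operators on a Banach space $Y$ is \emph{$\gamma$-bounded with constant $R>0$}
if
\[
\E\Bigl\|\sum_i\gamma_iT_iy_i\Bigr\|^2\le R^2\,\E\Bigl\|\sum_i\gamma_iy_i\Bigr\|^2
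\]
for all finite sequences $T_i\in\mathcal T$ and $y_i\in Y$. A single operator is
$\gamma$-bounded by its norm. The union of two $\gamma$-bounded families is
$\gamma$-bounded by the sum of their constants.

\subsection{The Gaussian functional}
Fix a scalar weight $u$ and a normed space $E=(\C^d,\|\cdot\|_E)$. Choose
$a,b>0$ such that $a|v|^2\le\|v\|_E^2\le b|v|^2$. These two numbers will not
enter the final estimates. Let $\mathcal V$ be the real Banach space of
Hermitian $d\times d$ matrix functions with
\[
\|Z\|_{\mathcal V}=\int_\R\tr|Z(x)|\,u(x)\,dx<\infty.
\]
Inequalities in $\mathcal V$ refer to the matrix order almost everywhere, and
$\mathcal V_+$ is the positive cone. For $S\in\mathcal V_+$, set
\[
\Gamma(S)=\Bigl(\int_\R\E\|S(x)^{1/2}\gamma\|_E^2\,u(x)\,dx\Bigr)^{1/2},
\qquad\gamma=(\gamma_1,\dots,\gamma_d)^{\mathsf T}.
\]

\begin{lemma}\label{lem:gamma}
Let $S,S'\in\mathcal V_+$, $t\ge0$, and $h_1,\dots,h_m\in L^2(u;E)$.
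\begin{enumerate}[\rm (i)]
\item $\Gamma(tS)=t^{1/2}\Gamma(S)$ and
$\Gamma(S)\le\Gamma(S+S')\le\Gamma(S)+\Gamma(S')$.
\item $a\|S\|_{\mathcal V}\le\Gamma(S)^2\le b\|S\|_{\mathcal V}$.
\item $\Gamma(\sum_ih_ih_i^*)^2=\E\|\sum_i\gamma_ih_i\|_{L^2(u;E)}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The law of a vector $\sum_i\gamma_iv_i$ is determined by its covariance
$\sum_iv_iv_i^*$. Applying this at each point gives (iii). Covariances add under
independent sums, so Jensen's inequality and the triangle inequality give (i).
Finally, (ii) follows from $\E|S^{1/2}\gamma|^2=\tr S$.
\end{proof}

\subsection{The separation argument}
The next proposition takes the place of the Rubio de Francia algorithm.

\begin{proposition}\label{prop:weight}
Let $\mathcal T$ be a family of bounded operators on $L^2(u;E)$ that is
$\gamma$-bounded with constant $R$. Suppose that $\|f\|_{L^2(u;E)}\le1$ and
$\|\psi\|_{L^2(u^{-1};E^*)}\le1$. Then there is a matrix weight $W=uV$, with
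$V$ and $V^{-1}$ bounded, such that
\begin{enumerate}[\rm (i)]
\item $\|Th\|_{L^2(W)}\le2R\|h\|_{L^2(W)}$ for all $T\in\mathcal T$ and
$h\in L^2(u;E)$;
\item $\|f\|_{L^2(W)}\le4$;
\item $\int_\R|\langle h,\psi\rangle|\,dx\le\|h\|_{L^2(W)}$ for every measurable
$h\colon\R\to E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu(x)=\psi(x)/\|\psi(x)\|_{E^*}$, regarded as a row vector, with
$\nu(x)=0$ where $\psi(x)=0$. Define
\[
\ell_0(Z)=\int_\R(\nu Z\nu^*+a\tr Z)\,u\,dx.
\]
Since $\nu S\nu^*=\E|\nu S^{1/2}\gamma|^2\le\E\|S^{1/2}\gamma\|_E^2$, we have
\begin{equation}\label{eq:ell0}
\ell_0(S)\le2\Gamma(S)^2,\qquad S\in\mathcal V_+.
\end{equation}
Let $\mathcal C$ be the convex cone of pairs
\[
(B_0,B_1)=\Bigl(\sum_ih_ih_i^*,\ \sum_i(T_ih_i)(T_ih_i)^*\Bigr),
\]
where the sums are finite, $T_i\in\mathcal T$, and $h_i\in L^2(u;E)$. By
Lemma~\ref{lem:gamma}(iii), every such pair satisfies
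$\Gamma(B_1)\le R\,\Gamma(B_0)$.

\emph{Step 1: an a priori inequality.} Let $(B_0,B_1)\in\mathcal C$,
$S,D\in\mathcal V_+$, and $t\ge0$. We claim that
\begin{equation}\label{eq:apriori}
S+4R^2B_0\le B_1+tff^*+D
\quad\Longrightarrow\quad
\ell_0(S)\le16(t+b\|D\|_{\mathcal V}).
\end{equation}
Put $\beta=t^{1/2}+\Gamma(D)$. By Lemma~\ref{lem:gamma}, the inequality on the
left implies
\[
\max\{\Gamma(S),\,2R\,\Gamma(B_0)\}\le R\,\Gamma(B_0)+\beta.
\]
Hence $R\,\Gamma(B_0)\le\beta$, and then $\Gamma(S)\le2\beta$. Now
\eqref{eq:ell0} gives $\ell_0(S)\le8\beta^2\le16(t+b\|D\|_{\mathcal V})$.

\emph{Step 2: a sublinear functional.} For $Z\in\mathcal V$, let
$\mathfrak p(Z)$ be the infimum of
\[
16(t+b\|D\|_{\mathcal V})-\ell_0(S)
\]
over all $(B_0,B_1)\in\mathcal C$, $S,D\in\mathcal V_+$, and $t\ge0$ such that
\begin{equation}\label{eq:admissible}
Z+S+4R^2B_0\le B_1+tff^*+D.
\end{equation}
The choice $D=|Z|$, with all other data zero, gives
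$\mathfrak p(Z)\le16b\|Z\|_{\mathcal V}$. If \eqref{eq:admissible} holds, then
\eqref{eq:apriori} applies with $D+|Z|$ in place of $D$. Therefore
$\mathfrak p(Z)\ge-16b\|Z\|_{\mathcal V}$. Inequalities of the form
\eqref{eq:admissible} can be added and multiplied by positive numbers, so
$\mathfrak p$ is sublinear.

\emph{Step 3: the weight.} By the Hahn--Banach theorem there is a linear
functional $\ell\le\mathfrak p$ on $\mathcal V$. It is bounded, so
$\ell(Z)=\int\tr(VZ)\,u\,dx$ for a bounded Hermitian matrix function $V$.
Taking equality in \eqref{eq:admissible} in three ways, we find
\[
\ell(-S)\le-\ell_0(S),\qquad\ell(ff^*)\le16,\qquad\ell(B_1-4R^2B_0)\le0.
\]
The first inequality holds for all $S\in\mathcal V_+$, so
$V\ge\nu^*\nu+a\,\mathrm{Id}$ almost everywhere. Put $W=uV$. Since
$\ell(hh^*)=\|h\|_{L^2(W)}^2$, the other two inequalities give (ii) and (i).
Finally,
\[
\int_\R|\langle h,\psi\rangle|\,dx
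\le\Bigl(\int_\R|\nu h|^2u\,dx\Bigr)^{1/2}\|\psi\|_{L^2(u^{-1};E^*)}
\le\|h\|_{L^2(W)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:umd}}
We first prove a statement that applies to any family of operators.

\begin{proposition}\label{prop:extrapolation}
Let $X$ be a Banach space and let $\mathcal T$ be a family of operators.
Suppose that for every $Q$ there is $R(Q)$ such that $\mathcal T$ is
$\gamma$-bounded on $L^2(u;E)$ with constant $R(Q)$ whenever $[u]_{A_2}\le Q$
and $E$ is a finite-dimensional quotient of $X$. Let $w\in A_p$, put
$w'=w^{1-p'}$, and set
\[
Q=4\|M\|_{L^p(w)}\|M\|_{L^{p'}(w')},
\]
where $M$ is the Hardy--Littlewood maximal operator. If \eqref{eq:hyp} holds
for all $A$ and all $W$ with $\sup_{T\in\mathcal T}\|T\|_{L^2(W)}\le2R(Q)$, then
\eqref{eq:concl} holds.
\end{proposition}

\begin{proof}
By homogeneity it suffices to show that $\|f\|_{L^p(w;X)}\le1$ implies
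$\|g\|_{L^p(w;X)}\le16$. Let $B$ be a bounded measurable set on which $g$ is
bounded. Let $\psi\ne0$ be a simple $X^*$-valued function supported in $B$ with
$\|\psi\|_{L^{p'}(w';X^*)}\le1$. By duality and monotone convergence, it is
enough to prove that $\int|\langle g,\psi\rangle|\le16$.

Choose a nonzero function $F\ge\|f(\cdot)\|_X$ with $\|F\|_{L^p(w)}\le1$, and
let $G=\|\psi(\cdot)\|_{X^*}$. As in the scalar theory, set
\[
v_1=\sum_{k\ge0}\frac{M^kF}{(2\|M\|_{L^p(w)})^k},\qquad
v_2=\sum_{k\ge0}\frac{M^kG}{(2\|M\|_{L^{p'}(w')})^k},\qquad u=\frac{v_2}{v_1}.
\]
Then $[u]_{A_2}\le[v_1]_{A_1}[v_2]_{A_1}\le Q$. Since $F\le v_1$ and
$G\le v_2$, both $\int F^2u$ and $\int G^2u^{-1}$ are at most
$\int v_1v_2\le4$.

Let $E$ be the quotient of $X$ by the common kernel of the values of $\psi$,
and let $A\colon X\to E$ be the quotient map. The space $E$ has finite
dimension, and $E^*$ is isometrically the span of the values of $\psi$.
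Identify $E$ with $\C^d$ and apply Proposition~\ref{prop:weight} to $Af/2$ and
$\psi/2$. The resulting weight is admissible in \eqref{eq:hyp}, so
\[
\int_\R|\langle g,\psi\rangle|\,dx
\le2\|Ag\|_{L^2(W)}\le2\|Af\|_{L^2(W)}\le16.\qedhere
\]
\end{proof}

We use the vector-valued $A_2$ theorem of H\"anninen and Hyt\"onen \cite{HH} in
the following form. Let $Y$ be a Banach space, and let $T$ be bounded on
$L^2(Y)$. Suppose that $T$ has an operator-valued kernel which satisfies the
size condition and \eqref{eq:kernel} in operator norm, up to an absolute
constant. Then
\begin{equation}\label{eq:A2}
\|T\|_{L^2(u;Y)}\le C_\eta\bigl(1+\|T\|_{L^2(Y)}\bigr)[u]_{A_2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:umd}]
By Burkholder's theorem \cite{Bu}, $H$ is bounded on $L^2(X)$. If $E$ is a
quotient of $X$, then $L^2(u;E)$ is a quotient of $L^2(u;X)$, and $H$ commutes
with the quotient map. Hence \eqref{eq:A2} gives
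\[
\|H\|_{L^2(u;E)}\le\|H\|_{L^2(u;X)}\le C_X[u]_{A_2}.
\]
Apply Proposition~\ref{prop:extrapolation} with $\mathcal T=\{H\}$. The number
$Q$ is bounded in terms of $p$ and $[w]_{A_p}$ by Muckenhoupt's theorem.
\end{proof}

\section{Calder\'on--Zygmund operators and property
\texorpdfstring{$(\alpha)$}{(alpha)}}\label{sec:cz}

We begin with an elementary lemma that is used in both directions. A normed
space $Y$ has type $r$ and cotype $q$ with constant $\kappa$ if
\[
\kappa^{-1}\Bigl(\sum_j\|y_j\|^q\Bigr)^{1/q}
\le\Bigl(\E\Bigl\|\sum_j\varepsilon_jy_j\Bigr\|^2\Bigr)^{1/2}
\le\kappa\Bigl(\sum_j\|y_j\|^r\Bigr)^{1/r}
\]
for all finite sequences in $Y$. For an inner product space one can take
$r=q=2$ and $\kappa=1$.

\begin{lemma}\label{lem:blocks}
Let $Y$ be as above. Let $P_j,V_j$, $1\le j\le N$, be bounded operators on $Y$
such that $\|\sum_j\sigma_jP_j\|\le L$ for all signs $\sigma_j$. Then
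\[
\Bigl\|\sum_{j=1}^NP_jV_jP_j\Bigr\|\le\kappa^2L^2N^{1/r-1/q}\max_j\|V_j\|.
\]
\end{lemma}

\begin{proof}
Let $y\in Y$ and $y_j=V_jP_jy$. Since
$\sum_jP_jy_j=\E(\sum_i\varepsilon_iP_i)(\sum_j\varepsilon_jy_j)$, we have
\[
\Bigl\|\sum_jP_jy_j\Bigr\|\le\kappa L\Bigl(\sum_j\|y_j\|^r\Bigr)^{1/r}
\le\kappa LN^{1/r-1/q}\max_j\|V_j\|\Bigl(\sum_j\|P_jy\|^q\Bigr)^{1/q}.
\]
By the cotype inequality, the last factor is at most $\kappa L\|y\|$.
\end{proof}

\subsection{A dimension-free estimate for paraproducts}
Let $\mathcal D$ be a dyadic grid on $\R$ with normalized Haar functions $h_I$,
and put $\Delta_If=\langle f,h_I\rangle h_I$. A \emph{Haar multiplier} is an
operator $\sum_I\lambda_I\Delta_I$ with $|\lambda_I|\le1$. A \emph{normalized
paraproduct} is an operator
\[
\Pi f=\sum_{I\in\mathcal D}b_I\langle f\rangle_Ih_I,
\qquad\text{where}\quad\sum_{I\subseteq J}|b_I|^2\le|J|\quad(J\in\mathcal D)
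\]
and $\langle f\rangle_I$ is the average of $f$ over $I$. Almost orthogonality
arguments like the following one have been used for sparse operators; see
\cite{NPTV,LP}.

\begin{lemma}\label{lem:paraproduct}
Let $W$ be a matrix weight with $W$ and $W^{-1}$ bounded. Suppose that every
Haar multiplier has norm at most $K$ on $L^2(W)$. Then every normalized
paraproduct and its adjoint have norm at most $C(K)$ on $L^2(W)$, where $C(K)$
depends only on $K$.
\end{lemma}

\begin{proof}
By duality, $W^{-1}$ satisfies the same hypothesis, so it suffices to estimate
$\Pi^*$. We may assume that only finitely many $b_I$ are nonzero, and we sum
only over these. Put $a_I=|b_I|^2/|I|\le1$. Then
\[
\Pi^*f=\sum_Ia_I^{1/2}v_I\one_I,
\]
where $v_I$ is a unimodular multiple of $|I|^{-1/2}\langle f,h_I\rangle$.
Averaging over random signs gives
\begin{equation}\label{eq:square}
\sum_I\|v_I\one_I\|_{L^2(W)}^2=\sum_I\|\Delta_If\|_{L^2(W)}^2
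\le K^2\|f\|_{L^2(W)}^2.
\end{equation}

For $k\ge0$, let $\mathcal L_k$ consist of the intervals $I$ with
$k\le\sum_{J\supsetneq I}a_J<k+1$. The members of $\mathcal L_k$ that contain a
given point form a chain, and the numbers $a_I$ of all but the smallest add up
to less than one. Hence $\sum_{I\in\mathcal L_k}a_I\one_I\le2$. Set
\[
F_k=\sum_{I\in\mathcal L_k}a_I^{1/2}v_I\one_I,\qquad
G_k=\sum_{I\in\mathcal L_k}|W^{1/2}v_I|^2\one_I,\qquad
O_k=\bigcup_{I\in\mathcal L_k}I.
\]
The Cauchy--Schwarz inequality gives $|W^{1/2}F_k|^2\le2G_k$ pointwise.

If $J\in\mathcal L_k$ and $m\ge0$, then $\sum_{I\subseteq J}a_I\one_I>m-1$ on
$J\cap O_{k+m}$. The John--Nirenberg inequality for Carleson sequences yields
\[
|J\cap O_{k+m}|\le Ce^{-cm}|J|
\]
with absolute constants. The dyadic conditional expectations are Haar
multipliers. Applying them to scalar multiples of a fixed vector $v\ne0$ shows
that the scalar weight $|W^{1/2}v|^2$ has dyadic $A_2$ characteristic at most
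$K^2$. We apply the reverse H\"older inequality to this weight, with $v=v_J$,
and sum over $J\in\mathcal L_k$. The result is
\[
\int_{O_{k+m}}G_k\le C_Ke^{-2c_Km}\int_\R G_k
\]
with $c_K>0$. Since $F_{k+m}$ is supported in $O_{k+m}$, it follows that
\[
|\langle F_k,F_{k+m}\rangle_{L^2(W)}|
\le2C_K^{1/2}e^{-c_Km}
\Bigl(\int G_k\Bigr)^{1/2}\Bigl(\int G_{k+m}\Bigr)^{1/2}.
\]
Summing over $k$ and $m$ bounds $\|\Pi^*f\|_{L^2(W)}^2$ by
$C_K'\sum_k\int G_k$. Now use \eqref{eq:square}.
\end{proof}

\subsection{The Gaussian estimate for Calder\'on--Zygmund operators}
Let $X$ be a UMD space with property $(\alpha)$. We use four known results.
The references state (A) and (C) for $R$-boundedness, which implies
$\gamma$-boundedness \cite[Chapter~8]{HNVW}.

\begin{enumerate}[(A)]
\item Every closed subspace $Y$ of a space $L^2(\mu;X)$ is a UMD space with
property $(\alpha)$, with constants depending only on $X$. If $(P_i)$ is an
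unconditional decomposition of $Y$, then the operators $\sum_i\lambda_iP_i$,
$|\lambda_i|\le1$, form a $\gamma$-bounded family. Its constant depends only on
$X$ and on the unconditionality constant \cite{CPSW,HNVW}.
\item Since $X$ is $K$-convex, the projections
$G\mapsto\sum_{i\le m}\gamma_i\E(\bar\gamma_iG)$ are uniformly bounded on
$L^2(\Omega;X)$ \cite[Chapter~7]{HNVW}.
\item For a fixed grid, the normalized cancellative Haar shifts of complexity
$(k,l)$ are $\gamma$-bounded on $L^2(X)$ with constant $C_X(1+\min\{k,l\})$
\cite[Section~3.1]{HMV}.
\item There are $C,c>0$ and a random dyadic grid $\mathcal D$, depending only
on $\eta$, such that every $T\in\mathcal Z$ satisfies
\[
\langle Tf,g\rangle=C\,\E_{\mathcal D}\Bigl[
\langle(\Pi_{\mathcal D}+\widetilde\Pi_{\mathcal D}^*)f,g\rangle
+\sum_{k,l\ge0}2^{-c\max\{k,l\}}\langle\mathbb S_{\mathcal D}^{k,l}f,g\rangle\Bigr]
\]
for $f,g\in C_c^1(\R)$. Here $\Pi_{\mathcal D},\widetilde\Pi_{\mathcal D}$ are
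normalized paraproducts and $\mathbb S^{k,l}_{\mathcal D}$ is a shift as in (C)
\cite{H12,H17}.
\end{enumerate}

\begin{proposition}\label{prop:cz}
Let $X$ be a UMD space with property $(\alpha)$, let $E$ be a
finite-dimensional quotient of $X$, and let $u\in A_2$. Then $\mathcal Z$ is
$\gamma$-bounded on $L^2(u;E)$ with constant $C_{X,\eta}[u]_{A_2}$.
\end{proposition}

\begin{proof}
For a subspace $X_0\subseteq X$, let $\gamma^m(X_0)\subseteq L^2(\Omega;X)$ be
the space of sums $\sum_{i\le m}\gamma_ix_i$ with $x_i\in X_0$. Let
$P_1,\dots,P_m$ be its coordinate projections. The operators
$\sum_i\sigma_iP_i$ are isometries for all signs $\sigma_i$. A family of
operators is $\gamma$-bounded on $L^2(u;X)$ with constant $R$ precisely when all
the sums $\sum_iP_iT_iP_i$ formed from it have norm at most $R$ on
$L^2(u;\gamma^m(X))$.

\emph{Step 1: paraproducts.} Fix a grid, normalized paraproducts
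$\Pi_1,\dots,\Pi_m$, and a finite-dimensional subspace $X_0\subseteq X$. Put
$E_0=\gamma^m(X_0)$. Let $\mathcal T$ consist of the Haar multipliers and the
operators $\sum_i\sigma_iP_i$, all acting on $L^2(E_0)$. By the UMD property
and (A), this family is $\gamma$-bounded with a constant $R$ that depends only
on $X$.

Given $f\in L^2(E_0)$ and $\psi\in L^2(E_0^*)$ of norm one, let $W$ be the
weight from Proposition~\ref{prop:weight} with $u=1$. By
Lemmas~\ref{lem:blocks} and~\ref{lem:paraproduct}, the operator
$\boldsymbol\Pi=\sum_iP_i\Pi_iP_i$ has norm at most $4R^2C(2R)$ on the Hilbert
space $L^2(W)$. Consequently,
\[
\int_\R|\langle\boldsymbol\Pi f,\psi\rangle|\,dx
\le\|\boldsymbol\Pi f\|_{L^2(W)}\le16R^2C(2R).
\]
Since $f$, $\psi$, and $X_0$ are arbitrary, the normalized paraproducts of one
grid are $\gamma$-bounded on $L^2(X)$, with a constant depending only on $X$.
The same argument applies to their adjoints.

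\emph{Step 2: singular integrals.} Let $T_1,\dots,T_m\in\mathcal Z$ and put
$\mathbf T=\sum_iP_iT_iP_i$. Expand each $T_i$ by (D), using the same random
grid for all of them. For each fixed grid, apply Step~1 and (C). Since
$\sum_{k,l}2^{-c\max\{k,l\}}(1+\min\{k,l\})$ converges, we obtain
$\|\mathbf T\|_{L^2(\gamma^m(X))}\le C_{X,\eta}$.

The kernel of $\mathbf T$ is $\sum_ik_i(x,y)P_i$, where $k_i$ is the kernel of
$T_i$. The contraction principle gives
$\|\sum_i\lambda_iP_i\|\le\max_i|\lambda_i|$, so this kernel satisfies the
standard estimates in operator norm. By \eqref{eq:A2}, the family $\mathcal Z$
is $\gamma$-bounded on $L^2(u;X)$ with constant $C_{X,\eta}[u]_{A_2}$.

\emph{Step 3: quotients.} Let $A\colon X\to E$ be the quotient map and let
$f_1,\dots,f_m\in L^2(u;E)$. Lift $\sum_i\gamma_if_i$ to a function
$G\in L^2(\Omega;L^2(u;X))$ of at most twice its norm, and put
$\tilde f_i=\E(\bar\gamma_iG)$. Then $A\tilde f_i=f_i$. By (B),
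\[
\E\Bigl\|\sum_i\gamma_i\tilde f_i\Bigr\|_{L^2(u;X)}^2
\le C_X\,\E\Bigl\|\sum_i\gamma_if_i\Bigr\|_{L^2(u;E)}^2.
\]
Since $T_if_i=AT_i\tilde f_i$, the proposition follows from Step~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cz}}

\begin{proof}
Propositions~\ref{prop:extrapolation} and~\ref{prop:cz} show that (i) implies
(ii). Taking $w=1$ and letting $g$ be a multiple of $Tf$ shows that (ii)
implies (iii).

Assume (iii), with the constant $C$ in \eqref{eq:extrapolates}. A multiple of
$H$ belongs to $\mathcal Z$, so $H$ is bounded on $L^p(X)$. By \cite{B}, $X$ is
a UMD space.

To prove property $(\alpha)$, fix a smooth function $\chi$ that is supported in
$[1/2,2]$ and equals one on $[3/4,5/4]$. For $\lambda\ge10$ and $1\le k\le2N$,
let $P_k$ be the Fourier multiplier with symbol $\chi(\xi/\lambda^k)$, and put
$e_k(x)=e^{2\pi i\lambda^kx}$. If $|a_k|\le1$, then the operator $\sum_ka_kP_k$
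has the kernel $\sum_ka_k\lambda^k\check\chi(\lambda^k(x-y))$. It belongs to
$C_0\mathcal Z$, where $C_0$ depends only on $\chi$. Given signs $\sigma_{ij}$,
define
\[
V_j=e_{N+j}\Bigl(\sum_{i=1}^N\sigma_{ij}P_i\Bigr)\overline{e_{N+j}},\qquad
U=\sum_{j=1}^NP_{N+j}V_jP_{N+j},
\]
where the exponentials act by multiplication. They are isometries of every
$L^2(W)$. Lemma~\ref{lem:blocks} therefore gives $\|U\|_{L^2(W)}\le(C_0K)^3$
whenever $[W]_{\CZ}\le K$. By (iii),
\begin{equation}\label{eq:U}
\|U\|_{L^p(X)}\le C(C_0K)^3.
\end{equation}

Let $\varphi\ne0$ be a Schwartz function with spectrum in $[-1,1]$. The
spectrum of $\varphi e_i$ lies in $\lambda^i[3/4,5/4]$, and that of
$\varphi e_ie_{N+j}$ lies in $\lambda^{N+j}[3/4,5/4]$. Hence, for
$x_{ij}\in X$,
\[
U\Bigl(\varphi\sum_{i,j}e_ie_{N+j}x_{ij}\Bigr)
=\varphi\sum_{i,j}\sigma_{ij}e_ie_{N+j}x_{ij}.
\]
Let $z_1,\dots,z_{2N}$ be independent and uniformly distributed on the unit
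circle. For every continuous function $F$ of these variables,
\[
\lim_{\lambda\to\infty}\int_\R|\varphi|^pF(e_1,\dots,e_{2N})\,dx
=\|\varphi\|_p^p\;\E F(z_1,\dots,z_{2N}).
\]
For trigonometric polynomials this is the Riemann--Lebesgue lemma, and the
general case follows by uniform approximation. Thus \eqref{eq:U} yields
\eqref{eq:alpha} with $z_i,z_{N+j}$ in place of
$\varepsilon_i,\varepsilon_j'$. This proves (i).
\end{proof}

\section{From the Hilbert transform to martingale transforms}\label{sec:folding}

Let $r_1,r_2,\dots$ be the Rademacher functions on $[0,1]$, extended by zero.
Thus $r_k=1$ on the left half of each dyadic interval of length $2^{1-k}$ in
$[0,1]$. Put $\E_If=\langle f\rangle_I\one_I$. Let $\E_k$ be the sum of the
operators $\E_I$ over the dyadic intervals $I\subseteq[0,1]$ of length
$2^{-k}$, and let $D_k=\E_k-\E_{k-1}$.

\subsection{Folding maps}
Let $\Lambda(\theta)=\operatorname{dist}(\theta,2\Z)$ and
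$c(\theta)=\operatorname{sgn}\cos\pi\theta$. Given odd positive integers
$m_1,m_2,\dots$, set
\[
\delta_0=1,\qquad\delta_k=\frac{\delta_{k-1}}{2m_k},\qquad
\lambda_k=\frac{m_k}{\delta_{k-1}}=\frac1{2\delta_k}.
\]
We call the intervals $[j\delta_k,(j+1)\delta_k]$, $j\in\Z$, the
\emph{$k$-cells}. We construct continuous maps $\Phi_k\colon\R\to[0,1]$ such
that $\Phi_k$ maps each $k$-cell $P$ affinely onto a closed dyadic interval
$I_P$ of length $2^{-k}$.

Start with $\Phi_0=\Lambda$. Suppose that $\Phi_{k-1}$ is defined, and let
$P=[j\delta_{k-1},(j+1)\delta_{k-1}]$. Put $b_P=0$ if $\Phi_{k-1}$ increases on
$P$, and $b_P=1$ otherwise. For $t\in P$, set
\begin{equation}\label{eq:fold}
\theta_k(t)=\lambda_kt-jm_k+b_P,\qquad
\Phi_k(t)=\min I_P+|I_P|\,\Lambda(\theta_k(t)).
\end{equation}
The map $\Phi_k$ runs back and forth across $I_P$ a total of $m_k$ times. Since
$m_k$ is odd, it agrees with $\Phi_{k-1}$ at both endpoints of $P$. Hence
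$\Phi_k$ is continuous. Each passage takes place on an interval of length
$2\delta_k$, which we call a \emph{$k$-crossing}. Its two halves are $k$-cells,
and they are mapped onto the two halves of $I_P$. This completes the induction.

We call the maps $\Phi_n$ \emph{foldings}. By induction on $n-k$, the map
$\Phi_n$ sends normalized Lebesgue measure on a $k$-cell $P$, $k\le n$, to
normalized Lebesgue measure on $I_P$. It therefore sends normalized Lebesgue
measure on a $k$-crossing inside a $(k-1)$-cell $P$ to normalized Lebesgue
measure on $I_P$. Moreover,
\begin{equation}\label{eq:digits}
r_k(\Phi_n(t))=c(\theta_k(t))\quad\text{a.e.},\qquad1\le k\le n.
\end{equation}

\begin{lemma}\label{lem:subordinate}
For every norm weight $\rho$ and every folding $\Phi$, the weight
$\rho\circ\Phi$ is subordinate to $\rho$.
\end{lemma}

\begin{proof}
Let $\Phi=\Phi_n$ and let $J$ be an interval. We find an interval $I$ such that
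$\fint_JF\circ\Phi\le10\fint_IF$ for every measurable $F\ge0$ on $\R$.

\emph{Case 1: $|J|\ge1$.} The $0$-cells that overlap $J$ have total length at
most $3|J|$. Take $I=[0,1]$.

\emph{Case 2: $\delta_k\le|J|<\delta_{k-1}$ with $1\le k\le n$.} The interval
$J$ lies in the union of two adjacent $(k-1)$-cells $P,P'$. By continuity,
$I_P$ and $I_{P'}$ have a common point. They therefore lie in an interval $I$
of length $2|I_P|$. The average of $F\circ\Phi$ over each $k$-crossing in
$P\cup P'$ is at most $2\fint_IF$. The crossings that overlap $J$ have total
length at most $|J|+4\delta_k\le5|J|$.

\emph{Case 3: $|J|<\delta_n$.} On $J$, the map $\Phi$ is continuous and has at
most two affine pieces, whose slopes have absolute value
$\beta=2^{-n}/\delta_n$. Let $I\supseteq\Phi(J)$ have length $\beta|J|$. A
change of variables gives $\fint_JF\circ\Phi\le2\fint_IF$.
\end{proof}

\subsection{The transfer inequality}

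\begin{proposition}\label{prop:transfer}
Let $1<s<\infty$ and let $\rho$ be a norm weight. Suppose that $H$ has norm at
most $K$ on $L^s(\rho)$, and on $L^s(\rho\circ\Phi)$ for every folding $\Phi$.
Then
\[
\Bigl\|\sum_{k=1}^n\sigma_kD_k\Bigr\|_{L^s(\rho)}\le2\pi K^3
\qquad(n\ge1,\ -1\le\sigma_k\le1).
\]
\end{proposition}

\begin{proof}
By convexity we may assume that $\sigma_k=\pm1$.

\emph{Step 1: averaging operators.} For an interval $I$ with center $x_I$, put
$\beta(x)=(x-x_I)\one_I(x)$. The kernel of $H$ is $1/(\pi(x-y))$, so
\[
\E_If=\frac\pi{|I|}\bigl(\beta H(\one_If)-\one_IH(\beta f)\bigr).
\]
Since $|\beta|\le|I|/2$, we have $\|\E_I\|_{L^s(\rho)}\le\pi K$. Summing over
disjoint intervals gives the same bound for each $\E_k$. Hence
\begin{equation}\label{eq:averages}
\|D_1+\dots+D_n\|_{L^s(\rho)}\le2\pi K.
\end{equation}

\emph{Step 2: reduction to finitely many norms.} For
$\epsilon\in\{\pm1\}^n$, let $I_\epsilon$ be the dyadic interval on which
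$(r_1,\dots,r_n)=\epsilon$. Define
\[
\bar\rho_\epsilon(v)=\Bigl(\fint_{I_\epsilon}\rho_x(v)^s\,dx\Bigr)^{1/s},\qquad
\tau_t=\bar\rho_{(c(\theta_1(t)),\dots,c(\theta_n(t)))}.
\]
Fix $m_1,\dots,m_n$. For every continuous $F\colon\R\to\C^d$ and every positive
integer $L$,
\begin{equation}\label{eq:homogenize}
\lim_{m_{n+1}\to\infty}\int_{-L}^L\rho_{\Phi_{n+1}(t)}(F(t))^s\,dt
=\int_{-L}^L\tau_t(F(t))^s\,dt.
\end{equation}
Indeed, by \eqref{eq:digits} the two integrals are equal for functions that are
constant on each $(n+1)$-crossing. Their $s$th roots are seminorms in $F$. Both
are bounded by a multiple of $\sup_{[-L,L]}|F|$ that does not depend on
$m_{n+1}$, because $\Phi_{n+1}$ preserves Lebesgue measure on each $0$-cell.
Uniform approximation gives \eqref{eq:homogenize}.

Apply \eqref{eq:homogenize} to $F=h$ and $F=Hh$, where $h$ is smooth with
compact support, and let $L\to\infty$. We obtain
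\begin{equation}\label{eq:tau}
\|Hh\|_{L^s(\tau)}\le K\|h\|_{L^s(\tau)}.
\end{equation}
There are only finitely many norms $\bar\rho_\epsilon$. Thus the norm of
$L^s(\tau)$ is equivalent to the unweighted norm, uniformly in
$m_1,\dots,m_n$, and \eqref{eq:tau} extends to all $h\in L^s(\R;\C^d)$.

\emph{Step 3: passage to a torus.} Fix $f\in L^2\cap L^s(\rho)$ and write
$D_kf=x_k(r_1,\dots,r_{k-1})r_k$. Let $\T=\R/2\Z$, with normalized measure. For
$a_1,\dots,a_n\in L^s(\T)$, put
\begin{gather*}
G_a(\theta)=\sum_{k=1}^nx_k\bigl(c(\theta_1),\dots,c(\theta_{k-1})\bigr)a_k(\theta_k),\\
\mathcal N(a_1,\dots,a_n)
=\Bigl(\int_{\T^n}\bar\rho_{(c(\theta_1),\dots,c(\theta_n))}(G_a(\theta))^s\,d\theta\Bigr)^{1/s}.
\end{gather*}
Let $\tilde a_k$ be the conjugate function of $a_k$. We claim that
\begin{equation}\label{eq:torus}
\mathcal N(\tilde a_1,\dots,\tilde a_n)\le K\mathcal N(a_1,\dots,a_n)
\end{equation}
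whenever $a_k(\theta+1)=-a_k(\theta)$ for every $k$. By the M.~Riesz theorem,
both sides are continuous on $L^s(\T)^n$. We may therefore assume that each
$a_k$ is a trigonometric polynomial with odd frequencies.

Let $\Theta(t)=(\theta_1(t),\dots,\theta_n(t))$ and
$h=\one_{[0,1]}\,G_a\circ\Theta$. Since $m_k$ is odd, \eqref{eq:fold} gives
$a_k(\theta_k(t))=(-1)^{j+b_P}a_k(\lambda_kt)$ on $P$, and likewise for
$\tilde a_k$. Hence
\[
h(t)=\sum_kv_k(t)a_k(\lambda_kt),\qquad
\one_{[0,1]}(t)\,G_{\tilde a}(\Theta(t))=\sum_kv_k(t)\tilde a_k(\lambda_kt),
\]
where $v_k$ is a step function that depends on $m_1,\dots,m_{k-1}$ only. For a
fixed $v\in L^s(\R;\C^d)$,
\[
\lim_{\lambda\to\infty}\|H(v\,a_k(\lambda\,\cdot))-v\,\tilde a_k(\lambda\,\cdot)\|_{L^s}=0.
\]
Indeed, the difference vanishes for large $\lambda$ when $v$ is a Schwartz
function with compact spectrum, and such functions are dense. We choose
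$m_1,\dots,m_n$ one after another. This produces a sequence of choices along
which $\min_km_k\to\infty$ and
\begin{equation}\label{eq:error}
\|Hh-\one_{[0,1]}\,G_{\tilde a}\circ\Theta\|_{L^s(\tau)}\longrightarrow0.
\end{equation}

Along this sequence, the image under $\Theta$ of Lebesgue measure on $[0,1]$
converges weakly to Haar measure on $\T^n$. To see this, consider a character
$\exp(i\pi\sum_{j\le k}n_j\theta_j)$ with $n_k\ne0$. On each $(k-1)$-cell, its
composition with $\Theta$ is a constant multiple of
$\exp(i\pi t\sum_{j\le k}n_j\lambda_j)$. Since $\lambda_j\le\lambda_k/(2m_k)$
for $j<k$, we have $|\sum_jn_j\lambda_j|\ge\lambda_k/2$ when $m_k$ is large. The
mean of the character over the cell is then
$O(1/(\lambda_k\delta_{k-1}))=O(1/m_k)$, as required.

The integrands in \eqref{eq:torus} are bounded, and they are continuous outside
a null set. Thus \eqref{eq:tau} and \eqref{eq:error} give \eqref{eq:torus} in
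the limit.

\emph{Step 4: symmetry.} The function $c$ is even and $\tilde c$ is odd. Both
change sign under $\theta\mapsto\theta+1$, and the conjugate function of
$\tilde c$ is $-c$. We use \eqref{eq:torus}, then the change of variables
$\theta_k\mapsto\sigma_k\theta_k$, and then \eqref{eq:torus} again:
\begin{align*}
\mathcal N(\sigma_1c,\dots,\sigma_nc)
&\le K\mathcal N(\sigma_1\tilde c,\dots,\sigma_n\tilde c)\\
&=K\mathcal N(\tilde c,\dots,\tilde c)\le K^2\mathcal N(c,\dots,c).
\end{align*}
By the definition of $\bar\rho$, this says that
\[
\Bigl\|\sum_k\sigma_kD_kf\Bigr\|_{L^s(\rho)}
\le K^2\Bigl\|\sum_kD_kf\Bigr\|_{L^s(\rho)}.
\]
Together with \eqref{eq:averages}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:muck}}

\begin{proof}
Let $[\rho]<\infty$. The weight $\rho$ is subordinate to itself, and its
foldings are subordinate to it by Lemma~\ref{lem:subordinate}. Hence
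Proposition~\ref{prop:transfer} applies with $K=\phi(\omega([\rho]))$.

The space $\Sch^s$ has type $r=\min\{2,s\}$ and cotype $q=\max\{2,s\}$
\cite{TJ}. We apply these inequalities to each norm $\rho_x$ and integrate.
Since $r\le s\le q$, the inequalities of Kahane and Minkowski show that
$L^s(\rho)$ has type $r$ and cotype $q$, with a constant $\kappa$ that depends
only on $s$. Note that $1/r-1/q=|1/2-1/s|$.

Given an $N\times N$ matrix of signs $\sigma=(\sigma_{ij})$, define
\[
V_j=r_{N+j}\Bigl(\sum_{i=1}^N\sigma_{ij}D_i\Bigr)r_{N+j},\qquad
U_\sigma=\sum_{j=1}^ND_{N+j}V_jD_{N+j}.
\]
Proposition~\ref{prop:transfer} and Lemma~\ref{lem:blocks} give
\begin{equation}\label{eq:Usigma}
\|U_\sigma\|_{L^s(\rho)}\le\Psi([\rho])N^{|1/2-1/s|},\qquad
\Psi(t)=\kappa^2(2\pi)^3\phi(\omega(t))^9.
\end{equation}
For vectors $x_{ij}$ in any Banach space, we have
\begin{equation}\label{eq:action}
U_\sigma\Bigl(\sum_{i,j=1}^Nr_ir_{N+j}x_{ij}\Bigr)
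=\sum_{i,j=1}^N\sigma_{ij}r_ir_{N+j}x_{ij}.
\end{equation}

To prove (i), let $s=2$. By \eqref{eq:extrapolates} and \eqref{eq:Usigma}, the
operators $U_\sigma$ are bounded on $L^p(X)$ uniformly in $N$ and $\sigma$. In
view of \eqref{eq:action}, this gives \eqref{eq:alpha}. The Hilbert transform
is bounded on $L^p(X)$ by \eqref{eq:extrapolates}, so $X$ is also a UMD space.

To prove (ii), let $N$ be a power of two and let $\sigma$ be a Hadamard matrix.
Let $e_{ij}$ be the matrix units. Multiplication on either side by a diagonal
matrix of signs preserves the Schatten norm. Hence, almost everywhere on
$[0,1]$,
\[
\Bigl\|\sum_{i,j}r_ir_{N+j}e_{ij}\Bigr\|_{\Sch^p}=N,\qquad
\Bigl\|\sum_{i,j}\sigma_{ij}r_ir_{N+j}e_{ij}\Bigr\|_{\Sch^p}=N^{1/2+1/p}.
\]
By \eqref{eq:action}, the operator $U_\sigma$ interchanges these two functions.
Therefore $\|U_\sigma\|_{L^p(\Sch^p_N)}\ge N^{|1/2-1/p|}$, and
$U_N=N^{-|1/2-1/s|}U_\sigma$ has the required properties.
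\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $s$ lies between $2$ and $p$. Then the exponent in
Theorem~\ref{thm:muck}(ii) equals $|1/s-1/p|$, and it cannot be increased. Put
$[\rho]=[u]_{A_s}$ if $\rho_x=u(x)^{1/s}\|\cdot\|_{\Sch^s_N}$ for some $N$ and
some scalar weight $u$, and put $[\rho]=\infty$ otherwise. This characteristic
is of Muckenhoupt type. It controls the norm of $H$ because $\Sch^s$ is a UMD
space. Let $U$ be an operator with $\|U\|_{L^s(\rho)}\le\Psi([\rho])$ for all
these weights. Scalar extrapolation \cite{RdF84}, applied to the pairs
$(\|f\|_{\Sch^s},\|Uf\|_{\Sch^s})$, bounds $\|U\|_{L^p(\Sch^s_N)}$ in terms of
$p$, $s$, and $\Psi$. Comparing the two Schatten norms gives
\[
\|U\|_{L^p(\Sch^p_N)}\le C_{p,s,\Psi}\,N^{|1/s-1/p|}.
\]
\end{remark}

\end{document}
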